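\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Smooth manifolds and knots with the two-piece property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed connected manifold of dimension at least three has a smooth immersion in Euclidean space with Banchoff's two-piece property, and such an embedding if its dimension is at least five. This solves the existence problem for smooth 0-tight immersions. In particular they exist for all homology spheres and exotic spheres, among which only the standard sphere has a tight immersion.

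For orientable 3-manifolds we obtain explicit immersions in 4-space and embeddings in 5-space. We also prove that a 3-knot in 5-space can be isotoped to have the two-piece property if and only if its group is infinite cyclic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map from a closed connected manifold to $\R^N$ has Banchoff's \emph{two-piece property} (TPP) if the preimage of every closed half-space is connected \cite{Ban71}. Such maps are also called \emph{$0$-tight}, since this is the degree zero part of Kuiper's notion of tightness, which asks that these preimages inject in homology \cite{Kui70,Kui84}. For surfaces the two notions agree, and every closed surface has a smooth tight immersion; see \cite{BK97}. In higher dimensions they differ. Kuiper \cite{Kui70} found a non-convex $3$-sphere in $\R^4$ with the TPP, whereas a tightly immersed homology sphere is a convex hypersurface by Chern and Lashof \cite{CL57}.

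This leaves the $0$-tight form of Kuiper's existence problem: which closed manifolds, and which knots, have smooth models with the TPP? To our knowledge, it was open whether the Poincar\'e homology sphere, an exotic sphere, or any knotted sphere has one. Our first result is that the manifold is never an obstruction.

\begin{thm}[All manifolds; Theorem~\ref{thm:cap}]\label{thm:all}
Let $M$ be a closed connected smooth manifold of dimension $n\ge3$. Then $M$ has a smooth immersion in $\R^{2n}$ with the TPP. If $n\ge5$, then $M$ has a smooth embedding in $\R^{2n+1}$ with the TPP.
\end{thm}

For orientable $3$-manifolds, a more explicit construction gives the best dimensions that can hold in general. (The Poincar\'e sphere, for instance, does not embed smoothly in $\R^4$.)

\begin{thm}[$3$-manifolds; Subsection~\ref{subsec:3mfds}]\label{thm:three}
Every closed connected orientable $3$-manifold has a smooth immersion in $\R^4$ with the TPP and a smooth embedding in $\R^5$ with the TPP.
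\end{thm}

A smooth circle or $2$-sphere with the TPP is tight, hence convex, hence unknotted. For $3$-spheres this fails, and we determine exactly which knots occur.

\begin{thm}[$3$-knots; Subsection~\ref{subsec:3knots}]\label{thm:knots}
A $3$-knot $K\subset\R^5$ is isotopic to a $3$-knot with the TPP if and only if $\pi_1(\R^5\setminus K)\cong\Z$.
\end{thm}

\begin{cor}[Knots with one maximum in every direction; Remark~\ref{rem:explicit}]\label{cor:knots}
There are infinitely many pairwise non-isotopic $3$-knots in $\R^5$ on which every linear function that restricts to a Morse function has exactly one local maximum and one local minimum.
\end{cor}

\begin{rem}[Comparison with the polyhedral case]
Walkup \cite{Wal70} showed that every closed connected $3$-manifold has a triangulation in which any two vertices span an edge. This gives a polyhedral embedding with the TPP in a simplex whose dimension depends on the manifold. Polyhedral examples cannot be smoothed in general: the projective plane with one handle has a polyhedral immersion in $\R^3$ with the TPP \cite{Cer00}, but no smooth one \cite{Haa92}.
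\end{rem}

\begin{rem}[Embeddings in low dimensions]
For $4$-manifolds and for nonorientable $3$-manifolds we only obtain immersions. We do not know whether these always have embeddings with the TPP.
\end{rem}

\subsection{Methods}
Each of our examples has two parts. The first is a standard piece, on which a linear function has at most one nondegenerate local maximum. The second carries the topology. There the map satisfies a possibly degenerate elliptic equation, so that no such maximum can occur. This division goes back to Kuiper's tight surfaces, in which handles of nonpositive curvature are attached to flat parts of a convex surface (see \cite{BK97}). Using harmonic extension to exclude interior extrema is also classical, as in the Rad\'o--Kneser--Choquet theorem.

The main difficulty is to join the two parts smoothly, since the Dirichlet problem does not control normal derivatives. In dimension $3$ we do this with an explicit neck. In general we let the equation degenerate to a heat equation near the boundary.

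\subsection{Organization}
Section~\ref{sec:peaks} contains a criterion for the TPP and the standard pieces. In Section~\ref{sec:surgery} we perform surgery along harmonic disks bounded by a pure braid, and prescribe how these disks link in $\R^5$. Section~\ref{sec:three} deduces Theorems~\ref{thm:three} and~\ref{thm:knots}, using a Kirby calculus lemma from Appendix~\ref{app:braids}. Section~\ref{sec:caps} proves Theorem~\ref{thm:all} and can be read directly after Section~\ref{sec:peaks}.

\subsection{Conventions}
Manifolds and maps are $C^\infty$, and the empty set counts as connected. A \emph{height function} of $f:M\to\R^N$ is a function $\ell\circ f$ with $\ell:\R^N\to\R$ linear. A \emph{$3$-knot} is an oriented submanifold of $\R^5\subset S^5$ diffeomorphic to $S^3$. We regard $S^1$ and $D^2$ as the unit circle and the closed unit disk in $\C$, and write $P[u]$ for the harmonic extension to $D^2$ of a function $u$ on $S^1$.

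\section{Peaks and saddle points}\label{sec:peaks}

We first reduce the TPP to a statement about local maxima.

\begin{defn}[Peaks]
A \emph{peak} of a function is a critical point with negative definite Hessian. A map $f:M\to\R^N$ is \emph{unimodal} if each of its height functions has at most one peak. It is \emph{saddle} at $p$ if none of its height functions has a peak at $p$.
\end{defn}

The composition of a unimodal map with a linear map is again unimodal. The following criterion is standard; compare \cite{Kui70}.

\begin{lem}\label{lem:tpp}
Let $f:M\to\R^N$ be an immersion of a closed connected manifold. If $f$ is unimodal, then it has the TPP. If $f$ has the TPP, then every Morse height function has exactly one local maximum and one local minimum.
\end{lem}

\begin{proof}
Suppose that $\{\ell\circ f\ge c\}$ is the union of two disjoint nonempty compact sets. Choose disjoint compact neighborhoods of them; on their frontiers $\ell\circ f<c$. By Sard's theorem there are Morse height functions arbitrarily close to $\ell\circ f$. Such a function attains its maximum over each of the two neighborhoods at an interior point, so it has two peaks.

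If a Morse height function $\ell\circ f$ has two local maxima with values $c\le c'$, then the first is an isolated point of $\{\ell\circ f\ge c\}$, so this set is disconnected. For minima, replace $\ell$ by $-\ell$.
\end{proof}

\begin{lem}\label{lem:saddle}
Let $L=\sum a^{jk}\partial_j\partial_k+\sum b^j\partial_j$ in coordinates near $p$, where the matrix $(a^{jk}(p))$ is positive semidefinite and nonzero. If $Lf(p)=0$, then $f$ is saddle at $p$.
\end{lem}

\begin{proof}
If $\ell\circ f$ had a peak at $p$, then we would have $L(\ell\circ f)(p)<0$.
\end{proof}

A quadratic form on $\R^4$ defines a function on $\RP^3=S^3/\pm1$. This function has at most one peak, since a peak is the eigenline of a simple largest eigenvalue. Our standard pieces are modifications of a map whose height functions are of this kind.

For a surface $\Sigma\subset\{(a,w)\in\R\times\C: a>0\}$, consider the injective immersion
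\begin{equation}\label{eq:F}
F_\Sigma:S^1\times\Sigma\to\C^3,\qquad F_\Sigma(z,a,w)=(az,\,w,\,zw).
\end{equation}

\begin{lem}\label{lem:models}
There are surfaces $\Sigma_1,\Sigma_2$ such that $F_{\Sigma_1}$ and $F_{\Sigma_2}$ are unimodal, and
\begin{enumerate}
\item $\Sigma_1$ is a closed convex surface in a half-space $a\ge\rho$, with $\rho>0$, and meets the plane $a=\rho$ in a disk $|w|\le R$, with $R>0$;
\item $\Sigma_2\cong\R^2$ is the union of a compact disk and a punctured paraboloid $\{a=|w|^2,\ 0<|w|\le\delta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_0$ be the sphere $a^2+|w|^2=a$ with the origin removed. Viewing $S^3$ in $\C^2$, the map $[u,v]\mapsto(u^2/|u|^2,|u|^2,\bar uv)$ identifies $\{u\neq0\}\subset\RP^3$ with $S^1\times\Sigma_0$, and $F_{\Sigma_0}$ becomes $(u^2,\bar uv,uv)$. Its height functions are quadratic forms, so it is unimodal.

Write $z=e^{is}$ and $w=re^{i\theta}$. Near the origin $\Sigma_0$ is the graph of $a_0(r)=r^2+O(r^4)$. Fix $r_1>0$ so small that the inequalities
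\begin{equation}\label{eq:profile}
a''\ge0,\qquad ra'<4a
\end{equation}
hold for $a=a_0$ on $(0,r_1]$. We may replace $a_0$ on $(0,r_1]$ by any positive function $a$ that satisfies \eqref{eq:profile} and equals $a_0$ near $r_1$. Indeed, $(2\partial_s-\partial_\theta)^2$ multiplies the three components of \eqref{eq:F} by $-4,-1,-1$, so they are annihilated by
\[
(4a-ra')\,\partial_r^2+a''\bigl(r\partial_r+(2\partial_s-\partial_\theta)^2\bigr).
\]
By Lemma~\ref{lem:saddle} there are no peaks on the new part, and the map stays unimodal.

For (1), choose a nondecreasing function $\chi$ that vanishes exactly on $[0,R]$ and equals $1$ near $r_1$. Define $a$ by $a'=\chi a_0'$ and $a(r_1)=a_0(r_1)$. Then $a''\ge0$, $a'\le a_0'$ and $a\ge a_0$, which gives \eqref{eq:profile}, and $\rho:=a(0)>0$. We add the point $r=0$ to the surface. The map is affine in $w$ near this point, hence saddle there.

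For (2), let $a=r^2+\chi(r/\delta)(a_0-r^2)$, where now $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $r\le2\delta$ both $a''$ and $ra'/a$ are $2+O(\delta^2)$, so \eqref{eq:profile} holds for small $\delta$.
\end{proof}

\section{Surgery along harmonic disks}\label{sec:surgery}

In this section $\R^5=\C\times\C\times\R$ has coordinates $(\zeta,w,x)$, and $\pi:\R^5\to\C^2$ forgets $x$. By Lemma~\ref{lem:models}, the embedding
\begin{equation}\label{eq:base}
S^1\times\Sigma_1\to\R^5,\qquad (z,a,w)\mapsto\bigl(az/\rho,\ w,\ \re(zw)\bigr)
\end{equation}
of $S^1\times S^2$ is unimodal. Its image lies in $|\zeta|\ge1$ and meets $|\zeta|=1$ in the solid torus
\[
\{(z,w,\re(zw)): z\in S^1,\ |w|\le R\},
\]
which we call the \emph{face}. We will attach $2$-handles to the face inside the region $|\zeta|\le1$.

\begin{defn}[Admissible braids]\label{def:admissible}
Represent a closed pure braid by maps $w_1,\dots,w_m:S^1\to\{|w|<R/2\}$ with $w_j(z)\ne w_k(z)$ for all $z$ and all $j\neq k$. Put
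\[
\widehat w_j=P[w_j],\qquad h_j=P[\re(zw_j)].
\]
The representative is \emph{admissible} if the graphs of the maps $(\widehat w_j,h_j):D^2\to\C\times\R$ are pairwise disjoint.

In that case, for $j\neq k$, the map $(\widehat w_k-\widehat w_j,\,h_k-h_j)$ misses the origin, and its restriction to $S^1$ misses the line $0\times\R$. The \emph{crossing number} $c_{jk}$ is its intersection number with the ray $0\times(0,\infty)$, where a transverse intersection counts with the sign of the Jacobian of $\widehat w_k-\widehat w_j$. We set $c_{jj}=0$.
\end{defn}

By the maximum principle, admissibility and the crossing numbers are unaffected by uniformly small changes of the $w_j$. Let $\lambda_{jk}$ be the winding number of $w_k-w_j$, and let $\lambda_{jj}=0$. Then
\begin{equation}\label{eq:sum}
c_{jk}+c_{kj}=\lambda_{jk}.
\end{equation}
We choose conventions so that $(\lambda_{jk})$ is the linking matrix of the closed braid in $S^3$ with all framings zero.

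\subsection{Attaching the handles}
If $X\subset\R^5$ is a compact oriented $4$-manifold, its \emph{Seifert form} on $H_2(X)$ is $(S,S')\mapsto\lk(S^+,S')$, where $S^+$ is the push-off of $S$ in the positive normal direction.

\begin{thm}\label{thm:surgery}
For every admissible braid there is a compact oriented $4$-manifold $X\subset\R^5$ such that
\begin{enumerate}
\item $\partial X$ is diffeomorphic to the result of $0$-framed surgery on the closed braid in $S^3$;
\item the inclusion $\partial X\to\R^5$ is unimodal;
\item $\pi|_X$ is an immersion;
\item the Seifert form of $X$ has matrix $\varsigma\cdot(c_{jk})$, where $\varsigma=\pm1$ depends only on orientation conventions.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that the $w_j$ are trigonometric polynomials. Add the constant strand $w_0=3R/4$. Since $|\widehat w_j|<R/2$ for $j\ge1$, the graph of $\widehat w_0$ is disjoint from those of the other $\widehat w_j$ already in $\C^2$.

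\emph{The cores.} We first make the disks ruled near their boundaries. Write $\zeta=\varrho e^{is}$. For small $\delta>0$ choose $\chi_\delta:[0,1]\to[0,1]$ equal to $1$ on $[0,1-2\delta]$ and to $0$ on $[1-\delta,1]$, and let
\[
L_\delta=\partial_\varrho^2+\chi_\delta(\varrho)\bigl(\varrho^{-1}\partial_\varrho+\varrho^{-2}\partial_s^2\bigr).
\]
This is the Laplacian near the origin, and it annihilates real affine functions of $\zeta$. For $l\in\Z$, the equation $L_\delta(\varphi_l(\varrho)e^{ils})=0$ is a linear ODE for $\varphi_l$, whose coefficients near $\varrho=1$ are bounded independently of $\delta$. Take the solution equal to $\varrho^{|l|}$ on $[0,1-2\delta]$. It converges uniformly to $\varrho^{|l|}$ as $\delta\to0$, and it is affine on $[1-\delta,1]$. Define $P_\delta[e^{ils}]=\varphi_l(\varrho)e^{ils}/\varphi_l(1)$ for the finitely many $l$ that we need, extend linearly, and let
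\[
C_j(\zeta)=\bigl(\zeta,\ P_\delta[w_j](\zeta),\ P_\delta[\re(zw_j)](\zeta)\bigr),\qquad j=0,\dots,m.
\]
Fix $\delta$ so small that these disks are close enough to the harmonic ones to have the same disjointness properties and crossing numbers. We have $L_\delta C_j=0$, and there are maps $v_j:S^1\to\R^5$ with
\[
C_j((1-\tau)z)=C_j(z)+\tau v_j(z)\qquad(z\in S^1,\ 0\le\tau\le\delta).
\]

\emph{The necks.} Let $0<\eps<\delta$ be so small that the tubes $|w-w_j(z)|\le2\eps$ are disjoint and lie in the interior of the face. Choose a smooth curve in the $(r,\tau)$-plane consisting of
\begin{itemize}
\item the ray $\{\tau=0,\ r\ge2\eps\}$;
\item a graph $\tau=g(r)$ over $\eps<r<2\eps$, with $g'<0$ and $g''\ge0$;
\item the ray $\{r=\eps,\ \tau\ge\eps\}$.
\end{itemize}
Let $q$ be the smooth function on this curve that vanishes on the first ray and satisfies $dq=(\eps/r)^2d\tau$. On the last ray $q=\tau-\tau_0$ for a constant $\tau_0\in(0,\eps)$. Put $\mu=1/(1-\tau_0)$.

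For $z\in S^1$, a point $(r,\tau)$ of the curve with $\tau\le\delta$, and $y=re^{i\theta}$, define
\begin{equation}\label{eq:neck}
N_j=C_j(z)+\tau v_j(z)+\bigl(0,\ y,\ (1-\mu q)\re(zy)\bigr).
\end{equation}
On the first ray, near $r=2\eps$, this parametrizes the face, with $w=w_j(z)+y$. On the last ray $1-\mu q=\mu(1-\tau)$, so there \eqref{eq:neck} agrees, for $\zeta=(1-\tau)z$, with the solid torus
\begin{equation}\label{eq:torus}
T_j(\zeta,y)=C_j(\zeta)+\bigl(0,\ y,\ \mu\re(\zeta y)\bigr),\qquad|\zeta|\le1-\eps,\quad|y|=\eps.
\end{equation}
Remove the open tubes $|w-w_j(z)|<2\eps$ from \eqref{eq:base}, and glue in the necks \eqref{eq:neck} and the solid tori \eqref{eq:torus}. The result is a closed $3$-manifold $Y$ with a smooth map to $\R^5$.

\begin{claim}\label{claim:unimodal}
The map $Y\to\R^5$ is unimodal.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:unimodal}]
It suffices to show that the map is saddle at the new points. For fixed $y$, the map $T_j-C_j$ is affine in $\zeta$. Hence $L_\delta T_j=0$, and Lemma~\ref{lem:saddle} applies.

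On the part $\eps<r<2\eps$ of the neck, fix $z$. Each component of $N_j$ is a linear combination of $1$, $g(r)$, and the real and imaginary parts of $y$ and $qy$. Consider
\[
\mathcal L=\partial_r^2+p(r)\bigl(r^{-1}\partial_r+r^{-2}\partial_\theta^2\bigr),\qquad p=-rg''/g'\ge0.
\]
Clearly $\mathcal Lg=0$ and $\mathcal Ly=0$. Since $r^2q'=\eps^2g'$, we also have
\[
\mathcal L(qy)=(rq''+2q'+pq')e^{i\theta}=\frac{\eps^2}{r}\Bigl(g''+\frac{p\,g'}{r}\Bigr)e^{i\theta}=0.
\]
So Lemma~\ref{lem:saddle} applies here as well.
\end{proof}

\emph{The manifold $X$.} The projection of \eqref{eq:base} to $\C^2$ is embedded and bounds a solid of revolution $X_0\cong S^1\times B^3$ in $|\zeta|\ge1$. For $\tau>0$ let $(r(\tau),\tau)$ be the point of our curve at height $\tau$, and let $r(0)=2\eps$. Put
\[
H_j=\bigl\{(\zeta,\ P_\delta[w_j](\zeta)+y):\ |\zeta|\le1,\ |y|\le r(1-|\zeta|)\bigr\}\subset\C^2.
\]
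Then $X_0\cup H_j$ is a smooth domain, obtained from $X_0$ by attaching a $2$-handle along the $j$th strand with the constant framing. Let $X$ be the abstract union of $X_0$ and $H_0,\dots,H_m$, with the handles regarded as disjoint. It is immersed in $\C^2$, its boundary is $Y$, and on $Y$ this immersion is the projection of our map $Y\to\R^5$.

The handle $H_0$ cancels the $1$-handle of $X_0$. In $\partial(X_0\cup H_0)=S^3$ the solid torus $S^1\times\{|w|\le R/2\}$ is unknotted, and the constant framing of each strand is its $0$-framing. This proves (1).

By \eqref{eq:neck} and \eqref{eq:torus}, the coordinate $x$ differs from $P_\delta[\re(zw_j)](\zeta)$ by at most $2\eps$ on $Y\cap H_j$. Using a partition of unity, extend $x$ smoothly from $Y$ to $X$ so that this difference is less than $3\eps$ on all of $H_j$. We obtain an immersion $X\to\R^5$ that maps $H_j$ into the $5\eps$-neighborhood of $C_j(D^2)$. Two distinct points of $X$ with the same image in $\C^2$ lie in different handles. Since the disks $C_j(D^2)$ are disjoint, $X\to\R^5$ is an embedding for small $\eps$. Together with Claim~\ref{claim:unimodal}, this proves (2) and (3).

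\emph{The Seifert form.} By (3) the vector $\partial_x$ is transverse to $X$. Orient $X$ so that it points to the positive side. A basis of $H_2(X)$ is given by cycles $S_1,\dots,S_m$, where $S_j$ consists of the core of $H_j$, an annulus in $X_0$, and the core of $H_0$ with reversed orientation. Up to a universal sign, $\lk(S_j^+,S_k)$ is the intersection number of $S_k$ with the half-cylinder $\bigcup_{t>0}(S_j+t\partial_x)$.

Two distinct points of $X$ on the same vertical line lie in different handles, and for small $\eps$ neither handle is $H_0$. So there are no intersections if $j=k$. If $j\neq k$, the intersections are the points where the core of $H_k$ passes above the core of $H_j$. For small $\eps$ their signed count is $c_{jk}$. This proves (4).
\end{proof}

\subsection{Prescribing the crossing numbers}
Next we show that \eqref{eq:sum} is the only constraint on the crossing numbers.

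\begin{prop}\label{prop:crossing}
Given a closed pure braid with linking matrix $(\lambda_{jk})$ and an integer matrix $(c_{jk})$ satisfying \eqref{eq:sum}, the braid has an admissible representative with crossing numbers $c_{jk}$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_m$ be the vertices of a strictly convex polygon in $|w|<R/8$ such that no two of the lines $p_jp_k$ are parallel. For $j<k$ let $A_{jk}$ be the positive full twist along the segment $[p_j,p_k]$. These twists generate the pure braid group; see for example \cite{MM09}.

An \emph{event} $e$ consists of a pair $j<k$, a sign $\pm$, and a point $z_e\in S^1$ with $\re(z_e(p_j-p_k))\ne0$. We first show the following.

\begin{claim}\label{claim:events}
Take finitely many events at distinct points. The closure of the product of the corresponding $A_{jk}^{\pm1}$, in the cyclic order of the $z_e$, has an admissible representative whose crossing numbers are as follows. An event contributes its sign to $c_{jk}$ if $\re(z_e(p_j-p_k))>0$, and to $c_{kj}$ otherwise.
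\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:events}]
For an event $e$ with pair $j<k$, define a real linear map of $\C$ by
\[
\Lambda_e(\phi)=(p_j-p_k)\Bigl(\frac{1\pm\eta}2\,\phi+\frac{1\mp\eta}2\,\bar\phi\Bigr).
\]
Its determinant has the sign of $e$, and $p_k+\Lambda_e(1)=p_j$. Fix $\eta\in(0,1)$ so small that each filled ellipse $p_k+\Lambda_e(D^2)$ contains no $p_l$ with $l\neq j,k$. For small $\nu>0$ let $b=1-\nu$, and consider the automorphism
\[
\phi_e(\zeta)=\frac{b-\bar z_e\zeta}{1-b\bar z_e\zeta}
\]
of $D^2$. Outside any fixed neighborhood of $z_e$ we have $\phi_e=1+O(\nu)$. Let
\[
\widehat w_j=p_j+\sum_e\Lambda_e(\phi_e-1),
\]
where the sum is over the events whose smaller index is $j$. This function is harmonic, so it is the harmonic extension of $w_j:=\widehat w_j|_{S^1}$.

Fix disjoint neighborhoods $U_e\subset D^2$ of the points $z_e$. Outside their union, $\widehat w_l=p_l+O(\nu)$ for all $l$. If $e$ has pair $j<k$, then on $U_e$
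\[
\widehat w_j=p_k+\Lambda_e(\phi_e)+O(\nu),\qquad \widehat w_l=p_l+O(\nu)\quad(l\ne j).
\]
Thus, for small $\nu$, the $w_l$ represent the required closed braid. Moreover, two of the $\widehat w_l$ can agree only inside some $U_e$, only for the pair of $e$, and only where $\phi_e=O(\nu)$.

Use $\phi=\phi_e$ as a coordinate on $\{|\phi_e|\le1/2\}$, which lies in $U_e$ for small $\nu$. The error $\widehat w_j-\widehat w_k-\Lambda_e(\phi)$ is harmonic and $O(\nu)$, so it is $O(\nu)$ in $C^1$ on $|\phi|\le1/4$. Hence $\widehat w_j-\widehat w_k$ has exactly one zero $\zeta_e$ in $U_e$. This zero is transverse and has the sign of $e$. Since $\phi_e(\zeta_e)=O(\nu)$, we have $\zeta_e=bz_e+O(\nu^2)$.

It remains to compare $h_j$ and $h_k$ at $\zeta_e$. If $\phi=\phi(0)+\zeta\psi$ is holomorphic near $D^2$, then $P[z\phi]=\zeta\phi$ and $P[z\bar\phi]=\zeta\overline{\phi(0)}+\bar\psi=\zeta\bar\phi+(1-|\zeta|^2)\bar\psi$. In particular
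\[
G_e:=P[z\bar\phi_e]-\zeta\bar\phi_e=-z_e\,\frac{(1-b^2)(1-|\zeta|^2)}{1-bz_e\bar\zeta}.
\]
So $G_e(\zeta_e)=-2\nu z_e+O(\nu^2)$, while $G_{e'}(\zeta_e)=O(\nu^2)$ for $e'\ne e$. The function $h_j-\re(\zeta\widehat w_j)$ is the sum of the terms $\frac{1\mp\eta}{2}\re((p_j-p_k)G_e)$ over the events with smaller index $j$. Since $\widehat w_j(\zeta_e)=\widehat w_k(\zeta_e)$, we obtain
\[
h_k(\zeta_e)-h_j(\zeta_e)=(1\mp\eta)\,\nu\,\re\bigl(z_e(p_j-p_k)\bigr)+O(\nu^2).
\]
For small $\nu$ this is nonzero and has the sign of $\re(z_e(p_j-p_k))$.
\end{proof}

For each pair $j<k$ choose a point $z_{jk}\in S^1$ at which $\re(z(p_j-p_k))$ changes sign. These points are distinct because no two of the lines $p_jp_k$ are parallel. Write the given braid as a word in the $A_{jk}^{\pm1}$, and realize the letters by events away from the $z_{jk}$. Now insert $d$ events $A_{jk}^{\pm1}$ just before $z_{jk}$ and $d$ events $A_{jk}^{\mp1}$ just after it. This leaves the braid unchanged. By Claim~\ref{claim:events}, it changes $c_{jk}$ by $d$ or $-d$, as we choose, changes $c_{kj}$ by the opposite amount, and changes no other crossing number. Doing this for every pair gives the prescribed values.
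\end{proof}

\section{\texorpdfstring{$3$}{3}-manifolds and \texorpdfstring{$3$}{3}-knots in \texorpdfstring{$\R^5$}{R5}}\label{sec:three}

To apply Theorem~\ref{thm:surgery} we need surgery descriptions by pure braids with all framings zero. These come from the next lemma, whose proof is in Appendix~\ref{app:braids}.

\begin{lem}\label{lem:kirby}
Let $L\subset S^3$ be a link with even framings. There is a closed pure braid, with at least as many components as $L$, such that $0$-framed surgery on it gives the same $3$-manifold as $L$, and such that the two linking matrices have the same signature.
\end{lem}

\subsection{Orientable $3$-manifolds}\label{subsec:3mfds}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Every closed connected orientable $3$-manifold $Y$ is obtained by surgery on a link with even framings \cite{Kap79}. By Lemma~\ref{lem:kirby} and Proposition~\ref{prop:crossing}, it is obtained by $0$-framed surgery on an admissible braid. Theorem~\ref{thm:surgery} gives a unimodal embedding $Y\to\R^5$ whose composition with $\pi$ is an immersion in $\R^4$. Both maps have the TPP by Lemma~\ref{lem:tpp}.
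\end{proof}

\subsection{Knotted $3$-spheres}\label{subsec:3knots}
A \emph{Seifert matrix} of a $3$-knot $K$ is a matrix $\Theta$ for the Seifert form, modulo torsion, of a compact oriented $4$-manifold in $S^5$ bounded by $K$. Up to sign, $\Theta+\Theta^T$ is the intersection form of this spin $4$-manifold. So it is even and unimodular, and its signature is divisible by $16$ by Rokhlin's theorem. We use Levine's classification. All we need to know about $S$-equivalence is that it includes integral congruence and block sum with $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

\begin{thm}[Levine \cite{Lev70}]\label{thm:levine}
Two $3$-knots whose complements have fundamental group $\Z$ and whose Seifert matrices are $S$-equivalent are isotopic.
\end{thm}

By general position, it makes no difference whether isotopies take place in $S^5$ or in $\R^5$.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
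Suppose that $K$ has the TPP. By Lemma~\ref{lem:tpp}, a Morse height function on $K$ has a single local minimum. The exterior of $K$ then has a handle decomposition with one $0$-handle and one $1$-handle \cite[Section~6.2]{GS99}. Its fundamental group is cyclic and has abelianization $\Z$, so it is $\Z$.

Conversely, let $K$ have group $\Z$ and Seifert matrix $\Theta$. The K3 surface has a handle decomposition without $1$- or $3$-handles \cite{HKK86}, so $S^3$ is obtained by surgery on an evenly framed link of signature $-16$. Take split unions of copies of this link, of its mirror image, and of $0$-framed Hopf links, and apply Lemma~\ref{lem:kirby}. We obtain a closed pure braid whose $0$-framed surgery is $S^3$ and whose linking matrix $\Lambda$ has the following properties: its size $m$ is larger than that of $\Theta$, and $\varsigma\Lambda$ has the same signature as $\Theta+\Theta^T$. In particular $\Lambda$ is even, unimodular and indefinite.

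Both sizes are even, so we can enlarge $\Theta$ to size $m$ by block sums with $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. This does not change the signature of $\Theta+\Theta^T$. Indefinite even unimodular forms are determined by rank and signature, so after a congruence
\[
\Theta+\Theta^T=\varsigma\Lambda .
\]
Thus $\varsigma\Theta$ satisfies \eqref{eq:sum}, and by Proposition~\ref{prop:crossing} it is the matrix of crossing numbers of an admissible representative. Theorem~\ref{thm:surgery} and Lemma~\ref{lem:tpp} give a $3$-knot $\partial X$ with the TPP and with Seifert matrix $\Theta$. Its group is $\Z$ by the first paragraph, so it is isotopic to $K$ by Theorem~\ref{thm:levine}.
\end{proof}

\begin{rem}\label{rem:explicit}
Corollary~\ref{cor:knots} does not need Theorem~\ref{thm:levine}. Zero-framed surgery on the Hopf link, the closure of $A_{12}$, gives $S^3$. Choose $c_{12}=k+1$ and $c_{21}=-k$ with $k\ge1$. The resulting $3$-knot has Alexander polynomial
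\[
\det(t\Theta+\Theta^T)=\bigl((k+1)t-k\bigr)\bigl(kt-(k+1)\bigr),
\]
so different $k$ give non-isotopic knots.
\end{rem}

\section{Harmonic fillings in all dimensions}\label{sec:caps}

We now turn to Theorem~\ref{thm:all}. A general manifold is not obtained from a sphere by surgery. We therefore place a standard piece inside a coordinate ball, and treat the whole complement at once by solving a Dirichlet problem.

\subsection{Caps}

\begin{defn}[Caps]\label{def:cap}
Let $E$ be an $n$-manifold that is the union of a compact manifold $E_0$, with connected nonempty boundary $\Gamma$, and a cylinder $\Gamma\times[0,\infty)$ with coordinate $t$. An injective immersion $F:E\to\R^N$ is a \emph{cap of rank $d$} if there are a Riemannian metric on $\Gamma$ and a $d$-dimensional linear subspace $W\subset\R^N$ such that
\begin{enumerate}
\item $F$ is unimodal;
\item on the cylinder, $F$ takes values in $W$ and satisfies $\partial_tF=\Delta_\Gamma F$;
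\item at each point of the cylinder, the first and second partial derivatives of $F$ span $W$.
\end{enumerate}
We write $E_t=E_0\cup(\Gamma\times[0,t])$. Our Laplacians have nonpositive spectrum.
\end{defn}

The model for (2) and (3) is a submanifold shrinking to a point. We will multiply caps by two closed examples $G:Z\to\R^k$. One is the unit circle in $\R^2$. The other is the Veronese embedding $[x]\mapsto xx^T-\frac14I$ of $\RP^3$ in the space $\R^9$ of traceless symmetric $4\times4$ matrices. Both are unimodal, and both satisfy $\Delta_ZG=-G$ once the round metric on $Z$ is suitably scaled. In both cases the first and second derivatives of $G$ span $\R^k$ at every point. For $\RP^3$ this holds because a quadratic form whose gradient and Hessian on $S^3$ vanish at a point is a multiple of the identity.

\begin{lem}\label{lem:product}
If $E$ carries a cap of rank $d$ in $\R^N$, and $G:Z\to\R^k$ is one of these two embeddings, then $E\times Z$ carries a cap of rank $d+k$ in $\R^{N+k}$.
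\end{lem}

\begin{proof}
Choose $\alpha(t)\ge0$ with $\alpha=0$ for $t\le1$ and $\alpha=1$ for $t\ge2$. Let $\kappa:E\to(0,1]$ be $1$ on $E_0$ and $\exp(-\int_0^t\alpha)$ on the cylinder. Then
\[
F'(p,y)=\bigl(F(p),\,\kappa(p)G(y)\bigr)
\]
is an injective immersion. For $t\ge0$ it is annihilated by $-\partial_t+\Delta_\Gamma+\alpha\Delta_Z$, so it is saddle there. Near $E_0\times Z$ a height function is the sum of a height function of $F$ and one of $G$, and its peaks are the pairs of peaks. Hence $F'$ is unimodal.

Take $\{t\ge2\}$ as the new cylinder and $W\oplus\R^k$ as the new subspace. Then (2) holds for the product metric on $\Gamma\times Z$. For (3), the derivatives along $Z$ span $0\oplus\R^k$, and the derivatives along $E$ project to a spanning set of $W$.
\end{proof}

\begin{lem}\label{lem:caps}
For each $n\ge3$ there is an $n$-dimensional cap whose domain embeds in $\R^n$. For $n=3,4$ it has rank $2n$ and $N=2n$, and for $n\ge5$ it has rank $2n+1$.
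\end{lem}

\begin{proof}
For $n=3$ take $F_{\Sigma_2}$ from Lemma~\ref{lem:models}, whose domain is $S^1\times\R^2$. On the paraboloid put $r=\delta e^{-t}$. After rescaling the three components, the map there is
\[
\bigl(e^{-2t}e^{is},\ e^{-t}e^{i\theta},\ e^{-t}e^{i(s+\theta)}\bigr).
\]
It satisfies (2), with $W=\C^3$, for the flat Laplacian $\frac12\bigl((2\partial_s-\partial_\theta)^2+\partial_\theta^2\bigr)$. To check (3), divide each component by its value at the given point. The derivatives $\partial_s,\partial_\theta,\partial_t\partial_s$ become
\[
i(1,0,1),\quad i(0,1,1),\quad -i(2,0,1),
\]
and $\partial_s^2,\partial_\theta^2,\partial_s\partial_\theta$ become
\[
-(1,0,1),\quad-(0,1,1),\quad-(0,0,1).
\]
These six vectors span $\C^3$ over $\R$.

For $n=4$ apply Lemma~\ref{lem:product} with $Z=S^1$. If $E$ embeds in $\R^n$, then $E\times S^1$ embeds in $\R^{n+1}$, by placing $E$ in an open half-space and rotating.

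For $n\ge5$ start with the convex surface $\Sigma_1\subset\R^3$. Translate the center of its flat disk to the origin and remove this point. A peak on a convex surface is the unique global maximum, and the punctured flat disk is parametrized by $Re^{-t}e^{i\theta}$. So this is a cap of rank $2$ with domain $\R^2$. By Lemma~\ref{lem:product}, the manifold $\R^2\times\RP^3\times(S^1)^{n-5}$ carries a cap of rank $2+9+2(n-5)=2n+1$. It embeds in $\R^n$, because $\RP^3$ embeds in $\R^5$ (classically, or by Theorem~\ref{thm:three}), and a closed oriented submanifold of codimension two in Euclidean space has trivial normal bundle.
\end{proof}

\subsection{Filling in the complement}

\begin{prop}\label{prop:fill}
Let $F:E\to\R^N$ be a cap of dimension $n\ge3$, and let $E$ be embedded in a closed connected $n$-manifold $M$. Put $U=M\setminus E_1$. There is a smooth map $f:M\to\R^N$ such that $f=F$ on $E_1$, $f(U)\subset W$, and $f|_U$ is harmonic for some Riemannian metric on $U$.
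\end{prop}

\begin{proof}
Let $V=M\setminus\operatorname{int}E_0$. This is a compact manifold with boundary $\Gamma$, and it is connected because $M$ and $\Gamma$ are. Choose a metric $g$ on $V$ that is the product metric on $\Gamma\times[0,4]$. Choose smooth functions $\sigma,\beta:[0,4]\to[0,1]$ such that $\sigma$ vanishes exactly on $[0,1]$ and equals $1$ on $[2,4]$, while $\beta=1$ on $[0,2]$ and $\beta=0$ on $[3,4]$. For $\delta\ge0$ let
\[
L_\delta=(\sigma^2+\delta\beta)\,\partial_t^2-\beta\,\partial_t+\Delta_\Gamma
\]
on $\Gamma\times[0,4]$, and let $L_\delta=\Delta_g$ on the rest of $V$.

For $\delta>0$ this operator is elliptic and has no term of order zero. So there is a smooth $f_\delta:V\to W$ with $L_\delta f_\delta=0$ and $f_\delta=F$ on $\partial V$. By the maximum principle the $f_\delta$ are uniformly bounded. Let $f$ be a weak-$*$ limit in $L^\infty$ along a sequence $\delta\to0$. Then $L_0f=0$ in the sense of distributions on the interior of $V$.

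H\"ormander's theorem \cite{Hor67} says that an operator $\sum_{j\ge1} X_j^2+X_0$ is hypoelliptic if the smooth real vector fields $X_0,X_1,\dots$ and their iterated brackets span every tangent space. On the collar, $L_0$ locally has this form. We take $X_1=\sigma\partial_t$ and an orthonormal frame $X_2,\dots,X_n$ of $\Gamma$, and then the $\partial_t$-component of $X_0$ is $-\beta-\sigma\sigma'$. This component is $-1$ wherever $\sigma=0$, so the vector fields themselves span. Off the collar $L_0$ is elliptic. Hence $f$ is smooth on the interior of $V$.

Next we show that $f=F$ on $\Gamma\times(0,1]$. Let $u$ be a component of $f_\delta-F$ on $\Gamma\times[0,1]$. By the heat equation, $L_\delta F=\delta\partial_t^2F$ there. So there is a constant $C$, independent of $\delta$, such that
\[
|L_\delta u|\le C\delta,\qquad u|_{t=0}=0,\qquad |u|\le C.
\]
The function $b=C(\delta t+e^{(t-1)/\delta})$ satisfies $L_\delta b=-C\delta$, and $b\ge|u|$ at $t=0$ and $t=1$. The maximum principle applied to $b\pm u$ gives $|u|\le b$. As $\delta\to0$ we have $b\to0$ locally uniformly in $t<1$. Thus $f=F$ for $0<t<1$, and for $t=1$ by continuity. Extending $f$ by $F$ over $E_0$ gives a smooth map on $M$.

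Finally, $L_0$ is elliptic on $U$. Let $g_1$ be the metric on $U$ equal to $\sigma^{-2}dt^2+g_\Gamma$ on the collar and to $g$ elsewhere. Then $L_0-\Delta_{g_1}$ is a function of $t$ times $\partial_t$, and vanishes for $t\ge3$. So it is the $g_1$-gradient of a function $\psi$ on $U$. For the metric $g_2=e^{2\psi/(n-2)}g_1$ we have $\Delta_{g_2}=e^{-2\psi/(n-2)}L_0$, so $f|_U$ is $g_2$-harmonic.
\end{proof}

\subsection{General position}
The map of Proposition~\ref{prop:fill} is unimodal, but it need not be an immersion. An arbitrary small perturbation could create peaks, so we perturb by harmonic functions.

\begin{thm}[Greene--Wu \cite{GW75}]\label{thm:gw}
Every connected noncompact Riemannian $n$-manifold has an embedding in $\R^{2n+1}$ whose components are harmonic functions.
\end{thm}

\begin{thm}\label{thm:cap}
Let $F:E\to\R^N$ be a cap of dimension $n\ge3$ and rank $d$, and suppose that $E$ embeds in a closed connected $n$-manifold $M$. If $d\ge2n$, then $M$ has a unimodal immersion in $\R^N$. If $d\ge2n+1$, then it has a unimodal embedding in $\R^N$.
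\end{thm}

\begin{proof}
Let $f$ and $U$ be as in Proposition~\ref{prop:fill}. The manifold $U$ is connected and noncompact, so Theorem~\ref{thm:gw} gives a harmonic embedding $\Phi:U\to\R^{2n+1}$. Since $f=F$ on the compact set $E_1$, there is $\eta>0$ such that $f$ is an embedding on $E_{1+2\eta}$, and such that its first and second derivatives span $W$ at each point of $\Gamma\times[1,1+2\eta]$.

Let $\chi:M\to[0,1]$ vanish exactly on $E_{1+\eta}$ and equal $1$ outside $E_{1+2\eta}$. For an affine map $T:\R^{2n+1}\to W$ define
\[
f_T=f+\chi\cdot(T\circ\Phi).
\]

\begin{claim}\label{claim:small}
If $T$ is sufficiently small, then $f_T$ is unimodal.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:small}]
Since $f_T=F$ on $E_1$, it suffices to show that $f_T$ is saddle on $U$. Outside the compact set $B=\Gamma\times[1+\eta,1+2\eta]$ the map $f_T|_U$ is harmonic, and Lemma~\ref{lem:saddle} applies.

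Suppose there were $T_l\to0$ and unit vectors $\ell_l\in W^*$ such that $\ell_l\circ f_{T_l}$ has a peak in $B$. Passing to a limit, we find a unit vector $\ell\in W^*$ such that $\ell\circ f$ has a critical point in $B$ with negative semidefinite Hessian. As $\ell\circ f$ is harmonic, this Hessian is zero. Then $\ell$ annihilates all first and second derivatives of $f$ at that point, contradicting the choice of $\eta$.
\end{proof}

Let $p\in M\setminus E_{1+\eta}$. Since $\chi(p)>0$ and $\Phi$ is an immersion, the affine map $T\mapsto(df_T)_p$ is onto $\operatorname{Hom}(T_pM,W)$. The non-injective linear maps form a finite union of submanifolds of codimension at least $d-n+1$. If $d\ge2n$ this exceeds $n$, so by Sard's theorem $f_T$ is an immersion on $M\setminus E_{1+\eta}$ for almost every $T$. On $E_{1+\eta}$ it equals the embedding $f$.

Now let $p\in M\setminus E_{1+\eta}$ and $p'\in M\setminus\{p\}$, and let $\Pi:\R^N\to W$ be the orthogonal projection. Since $\Phi$ is injective, the affine map $T\mapsto\Pi(f_T(p)-f_T(p'))$ is onto $W$. If $d>2n$, then by Sard's theorem, for almost every $T$ this vector is nonzero for all such pairs. Thus $f_T$ is also injective. Choosing $T$ small and generic completes the proof.
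\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The domain of the cap from Lemma~\ref{lem:caps} embeds in a coordinate chart of $M$. For $n=3,4$, Theorem~\ref{thm:cap} gives a unimodal immersion in $\R^{2n}$. For $n\ge5$ it gives a unimodal embedding in some $\R^N$. A generic linear projection of this embedding to $\R^{2n+1}$ is an embedding, and a generic linear projection to $\R^{2n}$ is an immersion. Both are unimodal. In every case Lemma~\ref{lem:tpp} gives the TPP.
\end{proof}

\appendix

\section{Zero-framed pure braids for Section~\ref{sec:three}}\label{app:braids}

Surgery descriptions by closed pure braids with framings $\pm1$ go back to Lickorish \cite{Lic62}. To obtain framings zero we use one Kirby move repeatedly. We write $\sigma_1,\dots,\sigma_{m-1}$ for the standard positive generators of the braid group $B_m$.

Recall the following consequence of a handle slide and a cancellation \cite[Chapter~5]{GS99}. Suppose that a $0$-framed unknot $C$ bounds a disk meeting the rest of a framed oriented link in two points of opposite sign, which lie on distinct components $K_1,K_2$ with framings $n_1,n_2$. Delete $C$, cut $K_1$ and $K_2$ along the disk, and join the two ends on each side of it. Give the resulting knot the framing
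\begin{equation}\label{eq:framing}
n=n_1+n_2+2\lk(K_1,K_2).
\end{equation}
Then the surgered $3$-manifold is unchanged. Indeed, after $K_1$ is slid over $K_2$, the circle $C$ is a $0$-framed meridian of $K_2$, and $K_2\cup C$ can be erased. The linking matrix loses a summand $\left(\begin{smallmatrix}n_2&1\\1&0\end{smallmatrix}\right)$, so its signature is unchanged as well.

\begin{lem}\label{lem:move}
Let $\beta\in B_m$, and suppose that the positions $m-1$ and $m$ lie on distinct components $K_1,K_2$ of its framed closure. Let $\omega=\sigma_m^{-1}\sigma_{m-1}^2\sigma_m^{-1}\in B_{m+1}$, which is a pure braid. Then the above move takes the closure of $\beta\omega^{\pm1}$, with the new strand framed by $0$, to the closure of $\beta\sigma_{m-1}^{\pm1}\in B_m$.
\end{lem}

\begin{proof}
Close up the last strand of $\omega$ by a short arc. This gives a circle $C$ in the plane of the diagram, which crosses each of the strands $m-1$ and $m$ twice. One of these strands passes first over and then under $C$, and the other passes first under and then over. So they pierce the flat disk bounded by $C$ in opposite directions. Joining the two ends above the disk, and the two ends below it, produces the single crossing $\sigma_{m-1}$. The case of $\omega^{-1}$ is the mirror image.
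\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kirby}]
By Alexander's theorem, $L$ is the closure of some $\beta\in B_m$. We apply Lemma~\ref{lem:move} backwards, always with $n_2=0$. By \eqref{eq:framing} all framings stay even.

If $\beta$ is not pure, conjugate it so that the positions $m-1$ and $m$ lie on the same component. They then lie on distinct components of the closure of $\beta\sigma_{m-1}^{-1}$, so we may replace $\beta$ by $\beta\sigma_{m-1}^{-1}\omega$. This adds one strand and two components. After finitely many steps the numbers of strands and components agree, that is, the braid is pure.

Now suppose that some strand of the pure braid $\beta\in B_m$ has framing $n\neq0$, and let $\epsilon$ be the sign of $n$. Conjugate so that this strand is the last one, and stabilize to
\[
\beta\sigma_m^{\epsilon}=(\beta\sigma_m^{2\epsilon})\,\sigma_m^{-\epsilon}\in B_{m+1}.
\]
Apply the move backwards to the final crossing. Here $\lk(K_1,K_2)=\epsilon$, so $n_1=n-2\epsilon$. The result is a pure braid with two more strands, both framed by $0$, in which the framing $n$ has been replaced by $n-2\epsilon$ and all other framings are unchanged. Repeating this makes every framing zero.
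\end{proof}

\end{document}
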